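\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ev}{\mathrm{ev}}
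\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Mickelsson algebras without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse Shapovalov form is known to produce Mickelsson algebras localized over the Cartan subalgebra. We use it to construct the Mickelsson algebras themselves, in the classical case and for every $q$ that is not a root of unity. For classical reductive pairs and quantum Levi pairs, we deduce that they are finitely generated, Noetherian, and free over the Cartan subalgebra.
\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B35, 17B37.}

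\section{Introduction}

The step algebra of J. Mickelsson \cite{Mick} acts on the singular vectors of a semi-simple Lie algebra $\g$ in representations of a bigger algebra, and in this way controls their branching. Let $U$ be the classical or quantum universal enveloping algebra of $\g$, with Cartan part $U^0$, and let $\Ac\supset U$ be an associative algebra. Positive root vectors generate a left ideal $\Jc\subset\Ac$ with normalizer $N(\Jc)$, and the Mickelsson algebra is $Z(\Ac,\g)=N(\Jc)/\Jc$.

Most of the theory deals with a different object, the localization $\hat Z(\Ac,\g)$ over infinitely many elements of $U^0$. The reason is that the main tool, the extremal projector $\wp$, has rational coefficients \cite{AST,Zh,KO}. Mudrov and Stukopin \cite{MS1,MS2} constructed $\hat Z(\Ac,\g)$ from the Shapovalov matrix $\Sc$, which inverts the contravariant form and is explicitly known \cite{M}. Recent summation formulas for relative projectors \cite{H} require localization as well. The algebra $Z(\Ac,\g)$ itself is regarded as hard to compute and not finitely generated in general, see e.g. \cite{HW}. Yet it is this algebra that acts on the singular vectors of every $\Ac$-module, including those where the denominators vanish.

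In this paper we remove the localization from the construction of \cite{MS2}. Clearing the denominators in all columns of $\Sc$ is not enough for that, see Example \ref{ex-sl3}. The solution is to keep only the extremal columns and to let the tensor operator vary.

Let us describe the result. For an integral weight $\nu$, let $V_\nu$ be the irreducible finite dimensional module with an extremal vector $x_\nu$ of weight $\nu$. Let $S_{k\nu}$ be the entries of the corresponding column of $\Sc$ in a weight basis $\{x_k\}\subset V_\nu$. Their least common denominator is the function
$$
d_\nu(\la)=\prod_{\bt>0}\ \prod_{j=1}^{-(\nu,\bt^\vee)}\bigl[(\la+\rho,\bt^\vee)-j\bigr]_{q_\bt}.
$$
We prove in Theorem \ref{main} that the subspace of weight $\nu$ in $Z(\Ac,\g)$ is spanned over $U^0$ by
$$
z_\nu(\psi)=\sum_k\psi(x_k)S_{k\nu}\,d_\nu \mod \Jc,\qquad \psi\in\Hom_U(V_\nu,\Ac).
$$
This holds for $q=1$ and for every $q\in\C^\times$ that is not a root of unity. The algebra $\Ac$ is subject to the customary conditions of local finiteness and freeness, and neither of them can be dropped. The Weyl group acts on $Z(\Ac,\g)$ by algebra automorphisms and permutes the elements $z_\nu(\psi)$ up to scalars.

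Several structural properties follow. If $\Ac$ has countable dimension, then $Z(\Ac,\g)$ is free over $U^0$ (Theorem \ref{free}). If $\Ac$ is left Noetherian, then so is $Z(\Ac,\g)$ (Theorem \ref{noeth}). The algebra $Z(\Ac,\g)$ is finitely generated and Noetherian on both sides in the two principal cases of \cite{MS2}: for $\Ac=U(\ag)$ with $\dim\ag<\infty$, and for quantum Levi pairs (Theorem \ref{pairs}). We do not obtain a closed formula for a $U^0$-basis. The spanning set is explicit, and Proposition \ref{index} gives a test for a basis, but freeness rests on the Quillen--Suslin--Swan theorem.

The closest earlier work is on differential operators on the basic affine space, where $q=1$. Ginzburg and Riche \cite{GR} proved that intertwiners of universal Verma modules form free $U^0$-modules. They also renormalized the dynamical Weyl group \cite{EV} so that it has no poles, and identified the result with the Gelfand--Graev action. The classical polynomials $d_\nu$ go back to Kashiwara \cite{Ka}, and the commutative counterpart of our theorem for dominant $\nu$ is due to Broer \cite{Br}. For $q=1$ and split $\Ac$ (see Section \ref{SecMick}), Theorems \ref{main} and \ref{free} should therefore be viewed as a transfer of those results to Mickelsson algebras, with a different proof. The ring of differential operators on the basic affine space is Noetherian and finitely generated \cite{BBP,LS}, and we borrow from \cite{BBP} the idea of testing an ideal on all its Weyl translates. In zero weight our theorem is close to \cite{KNV,JL,Bal}, and the use of leading terms of trace functions in Section \ref{SecLax} follows the approach of Balagovi\'c \cite{Bal}. The proofs below involve no geometry and no deformation argument, which is why they apply to each individual $q$.

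Section \ref{SecNot} fixes notation, and Section \ref{SecMick} collects what we need about $\Sc$ and $\wp$. The Weyl group action is constructed in Section \ref{SecWeyl}. Section \ref{SecLax} treats the zero weight by means of quantum Lax operators. The main theorem is proved in Section \ref{SecMain}, and the finiteness properties in Section \ref{SecFin}.

\section{Notation and quantum group conventions}\label{SecNot}

Let $\g$ be a complex semi-simple Lie algebra with Cartan subalgebra $\h$, positive roots $\Rm^+$, simple roots $\Pi$, weight lattice $\La$, and Weyl group $W$. Weights are ordered by the semigroup $\Z_+\Pi$. The invariant form is normalized so that $(\bt,\bt)$ is a positive even integer for all roots. We write $\la_\bt=2(\la,\bt)/(\bt,\bt)$ and $w\cdot\la=w(\la+\rho)-\rho$, where $\rho$ is the half-sum of positive roots.

In the quantum case, $q=e^\hbar$ is a complex number that is not a root of unity. Put $q_\bt=q^{(\bt,\bt)/2}$ and $[z]_\bt=(q_\bt^z-q_\bt^{-z})/(q_\bt-q_\bt^{-1})$. The algebra $U=U_q(\g)$ is generated by $e_\al,f_\al$, $\al\in\Pi$, and a group $\{q^{h_\mu}\}_{\mu\in\La}$, subject to the Serre relations and
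$$
q^{h_\mu}e_\al=q^{(\mu,\al)}e_\al q^{h_\mu},\quad
q^{h_\mu}f_\al=q^{-(\mu,\al)}f_\al q^{h_\mu},\quad
[e_\al,f_\bt]=\delta_{\al\bt}\frac{q^{h_\al}-q^{-h_\al}}{q_\al-q_\al^{-1}}.
$$
The smaller Cartan part based on the root lattice is discussed at the end of Section \ref{SecFin}. The elements $q^{h_\mu}$ are group-like, and
$$
\Delta(e_\al)=e_\al\tp q^{h_\al}+1\tp e_\al,\qquad \Delta(f_\al)=f_\al\tp1+q^{-h_\al}\tp f_\al.
$$
The antipode is denoted by $\gm$. Changing the sign of $h_\al$ in these formulas gives another comultiplication $\tilde\Delta$. The universal R-matrix is $\Ru=q^{\sum_i h_i\tp h_i}\check\Ru$, where $\{h_i\}$ is an orthonormal basis of $\h$. The factor $\check\Ru$ lies in the completed product $U^+\tp U^-$, has constant term $1$, and satisfies $\check\Ru\Delta=\tilde\Delta\check\Ru$. Here $U=U^-U^0U^+$ is the triangular decomposition.

In the classical case $U=U(\g)$, and all formulas are read with $q=1$, $q^{h_\mu}=1$, $[z]_\bt=z$. In both cases a vector $v$ of weight $\la$ satisfies
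\begin{equation}\label{ef}
e_\al f_\al^jv=f_\al^je_\al v+[j]_\al[\la_\al-j+1]_\al f_\al^{j-1}v.
\end{equation}
The sign $\sim$ means equality up to a non-zero complex factor.

Finite dimensional modules are assumed to have weights in $\La$. They are completely reducible and have classical characters \cite{APW,Jan}. For $\nu\in\La$, we denote by $V_\nu$ the irreducible one with extremal weight $\nu$, so that $V_{w\nu}=V_\nu$, and we fix a vector $x_\nu$ spanning $V_\nu[\nu]$. For dominant $\mu,\mu'$, the module $V_\mu\tp V_{-\mu'}$ is generated by the vector $v=x_\mu\tp x_{-\mu'}$ of weight $\mu-\mu'$, with defining relations
\begin{equation}\label{pres}
f_\al^{\mu_\al+1}v=0,\qquad e_\al^{\mu'_\al+1}v=0,\qquad\al\in\Pi,
\end{equation}
see \cite[\S23.3]{L}.

We treat $U^0$ as an algebra of functions on $\h^*$, with $q^{h_\mu}(\la)=q^{(\mu,\la)}$, and denote its field of fractions by $\K$. Every maximal ideal of $U^0$ is the kernel $\m_\la$ of evaluation at some $\la$. Localization at $\m_\la$ is called localization at $\la$. Put $(\tau_\nu h)(\la)=h(\la+\nu)$ and $(wh)(\la)=h(w^{-1}\cdot\la)$. For a root $\bt$ and $k\in\Z$ define $\xi_{\bt,k}\in U^0$ by
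$$
\xi_{\bt,k}(\la)=[(\la+\rho)_\bt-k]_\bt.
$$
Then $w\xi_{\bt,k}=\xi_{w\bt,k}$, and the elements $\xi_{\bt,k}$ with $\bt\in\Rm^+$, $k\in\Z$, are pairwise coprime.

Choose a $\Q$-linear map $\kappa\colon\C\to\Q$ such that $\kappa(1)=1$ and, in the quantum case, $\kappa(\pi\sqrt{-1}/\hbar)=0$. It exists because $q$ is not a root of unity. It extends to a $W$-equivariant map $\h^*=\C\tp\La\to\Q\tp\La$, and
\begin{equation}\label{kappa}
\xi_{\bt,k}(\la)=0\quad\Longrightarrow\quad\kappa(\la+\rho)_\bt=k.
\end{equation}
We call $\la$ {\em positive} if $\kappa(\la+\rho)_\bt\geqslant0$ for all $\bt\in\Rm^+$, and {\em negative} if $\kappa(\la+\rho)_\bt\leqslant0$ for all $\bt\in\Rm^+$. Every orbit $W\cdot\la$ contains points of both kinds.

\section{Mickelsson algebras and Shapovalov matrix}\label{SecMick}

It is convenient to allow a $U$-bimodule $\Bc$ in place of an algebra. Let $\Bc^\fin$ be the sum of its finite dimensional submodules under the action $\ad(a)b=a^{(1)}b\gm(a^{(2)})$. The notation $\Hom_U(X,\Bc)$ refers to this action. Put
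$$
\Vc=\Bc\Big/\sum_{\al\in\Pi}\Bc e_\al,\qquad
\overline\Vc=\Vc\Big/\sum_{\al\in\Pi}f_\al\Vc,\qquad
Z(\Bc)=\{v\in\Vc\mid e_\al v=0,\ \al\in\Pi\}.
$$
These are right $U^0$-modules. An element $v$ has weight $\nu$ if $hv=v\tau_\nu(h)$ for all $h\in U^0$. The image of $v\in\Vc$ in $\overline\Vc$ is denoted by $\bar v$. Its image in $\Vc_\la=\Vc/\Vc\m_\la$ is denoted by $v(\la)$. For $\Bc=U$ we write $M=U^-U^0$ and $M_\la$ instead of $\Vc$ and $\Vc_\la$. Thus $M_\la$ is the Verma module, and $\Vc_\la=\Bc\tp_UM_\la$.

If $\Bc=\Ac$ is an algebra containing $U$, then $Z(\Ac)$ is the Mickelsson algebra $Z(\Ac,\g)$. It acts on $\Vc$ on the right and equals $\End_\Ac(\Vc)^{\mathrm{op}}$.

\begin{definition}
A bimodule $\Bc$ is admissible if
\begin{itemize}
\item[(A1)] $\Bc=\Bc^\fin U$,
\item[(A2)] $\Vc$ is a free $(U^-,U^0)$-bimodule with a basis of weight vectors.
\end{itemize}
\end{definition}
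Condition (A2) follows from the standing assumption of \cite{MS2} that $\Ac$ is free over $U^-\tp U^0U^+$.

For a locally finite module $X$, we make $X\tp U$ a bimodule with the diagonal left action and the right action on the second factor. Each $\psi\in\Hom_U(X,\Bc)$ extends to a bimodule map $x\tp a\mapsto\psi(x)a$, and all bimodule maps $X\tp U\to\Bc$ arise in this way. We keep the letter $\psi$ for the induced maps. Condition (A1) says that $\Bc^\fin\tp U\to\Bc$ is onto. It implies that $\Vc$ is $\La$-graded and locally nilpotent over $U^+$.

For $\Bc=X\tp U$ we have $\Vc=X\tp M$. If $a\in U^-$ and $x\in X$ are weight vectors, then $a(x\tp1)$ is a non-zero multiple of $x\tp a$ plus terms of smaller degree in the second factor. Hence $X\tp1$ freely generates $X\tp M$ over $(U^-,U^0)$. So $X\tp U$ is admissible, and $\overline\Vc=X\tp U^0$.

We call an algebra $\Ac$ {\em split} if multiplication $\Zc\tp U\to\Ac$ is bijective for some submodule $\Zc\subset\Ac^\fin$. This is the setting of \cite{KO}. It includes $U(\ag)$ for finite dimensional $\ag\supset\g$, quantum Levi pairs, and smash products of $U$ with locally finite module algebras, such as the Heisenberg double.

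Let $X$ be finite dimensional. Define the {\em leading term} $\ell\colon X\tp M\to X\tp U^0$ by applying the counit to $U^-$. We write $x\tp h\in X\tp U^0$ as $xh$. The formula for $\Delta(f_\al)$ gives
\begin{equation}\label{ell}
\ell(av)=a\,\ell(v),\qquad a\in U^-.
\end{equation}
The next two lemmas are standard.

\begin{lemma}\label{shap}
The map $\ell\colon Z(X\tp U)[\nu]\to X[\nu]\tp U^0$ is injective. It becomes bijective once all $\xi_{\bt,k}$ with $\bt\in\Rm^+$, $k\geqslant1$, are inverted, and in particular after localization at a negative $\la$. For such $\la$ it also gives an isomorphism $\Hom_U(M_{\la+\nu},X\tp M_\la)\simeq X[\nu]$.
\end{lemma}
\begin{proof}
For $u$ of weight $\nu$ we have $e_\al u=(1\tp e_\al)u-(\gm(e_\al)\tp1)u\,\tau_\nu(q^{h_\al})$. So the equations $e_\al u=0$ imply
$$
\ell\bigl((1\tp a)u\bigr)=\gm(a)\ell(u)\,\tau_\nu(q^{h_\mu}),\qquad a\in U^+[\mu].
$$
This is a linear system for the component of $u$ in $X\tp M[-\mu]$, and its matrix is the Shapovalov form. Where the form is non-degenerate, these systems are equivalent to the original equations. The determinant of the form is a product of a unit and elements $\xi_{\bt,k}$ with $k\geqslant1$ \cite{Sh,DCK}. By (\ref{kappa}) it does not vanish at negative points.
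\end{proof}

The inverse of $\ell$ is $x\mapsto\Sc(x\tp1)$, where $\Sc$ is the Shapovalov matrix. By \cite{M,MS2},
$$
\Sc=\sum_{n\geqslant0}\ \sum_{\mu_1,\ldots,\mu_n>0}\Fc_{\mu_n}\cdots\Fc_{\mu_1}\Bigl(1\tp\prod_{i=1}^n\varphi(-\eta_{\mu_1+\dots+\mu_i})\Bigr).
$$
Here $\Fc_\mu\in U^+[\mu]\tp U^-[-\mu]$ are the components of $(\check\Ru-1)/(q-q^{-1})$, $\eta_\mu=h_\mu+(\mu,\rho)-\frac12(\mu,\mu)$, and $\varphi(z)=(q-q^{-1})/(q^{2z}-1)$. For $q=1$ one takes the limit. This formula makes our generators explicit, but it is not used in the proofs.

\begin{lemma}\label{proj}
Let $\Bc$ be admissible. The map $Z(\Bc)[\nu]\to\overline\Vc[\nu]$, $z\mapsto\bar z$, is injective. It is bijective after localization at any $\la$ such that $\la+\nu$ is positive.
\end{lemma}
\begin{proof}
The extremal projector $\wp$ is a series of zero weight whose denominators are products of $\xi_{\bt,-k}$ with $\bt\in\Rm^+$, $k\geqslant1$ \cite{AST,KT}. It projects $\Vc\tp_{U^0}\K$ onto the $U^+$-invariants along the sum of the images of the $f_\al$. It therefore induces the inverse of $z\mapsto\bar z$ over $\K$. Injectivity follows since $\Vc$ has no $U^0$-torsion. On $\Vc[\nu]$ the denominators act as right multiplication by $\tau_\nu\xi_{\bt,-k}$, and $\xi_{\bt,-k}(\la+\nu)\ne0$ by (\ref{kappa}).
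\end{proof}

Thus $\Sc$ describes the Mickelsson algebra near negative weights, and $\wp$ near positive ones. The Weyl group will carry either description to all points.

\section{Weyl group action}\label{SecWeyl}

In this section $\al$ is a simple root, $e=e_\al$, $f=f_\al$, and $s\in W$ is the corresponding reflection.

\subsection{Simple reflections}

We are going to conjugate by a power of $f$ whose exponent is a function on $\h^*$. This device underlies the dynamical Weyl group \cite{EV} and twisted localization \cite{Mat}. Let $\Bc$ be admissible, and let $\mathsf L,\mathsf R$ be the left and right multiplication by $f$. Put $D_i^k=\prod_{j=i}^{i+k-1}(\mathsf L-q_\al^j\mathsf R)$.

\begin{lemma}\label{ore}
Each $b\in\Bc$ is killed by some $D_i^{r+1}$. For this $r$,
$$
f^{n+r}b=\sum_{j=0}^rp_j(n)f^jbf^{n+r-j},\qquad n\geqslant0,
$$
where $p_j(n)$ are Laurent polynomials in $q_\al^n$ (polynomials in $n$ if $q=1$).
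\end{lemma}
\begin{proof}
Elements killed by some $D_i^k$ form a vector space. It contains $\Bc^\fin$, because $\ad(f)^k=\prod_{j=0}^{k-1}(\mathsf L-q_\al^{2j-\mu_\al}\mathsf R)$ on elements of weight $\mu$. In the bimodule $U$ it contains the generators, by the defining relations. For $a\in U$ and scalars $c,c'$ we have
$$
(\mathsf L-cc'\mathsf R)(ba)=\bigl((\mathsf L-c\mathsf R)b\bigr)a+c\,b\bigl((\mathsf L-c'\mathsf R)a\bigr).
$$
By induction, $D^k_{i+i'}(ba)$ is a linear combination of the products $(D_i^lb)(D_{i'}^{k-l}a)$. Together with (A1) this proves the first assertion. For the second, divide $\mathsf L^{n+r}$ by $D_i^{r+1}$ and find the remainder by Lagrange interpolation, or by the Taylor formula if $q=1$.
\end{proof}

Suppose that $N=(\la+\rho)_\al$ is a positive integer. The embedding $M_{s\cdot\la}\to M_\la$, $1\mapsto f^N$, induces a map of $U$-modules $\iota\colon\Vc_{s\cdot\la}\to\Vc_\la$.

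\begin{lemma}\label{inj}
The map $\iota$ is injective.
\end{lemma}
\begin{proof}
By Lemma \ref{ore}, the powers of $f$ form a left Ore set in the domain $U$, and $f$ is locally nilpotent on $M_\la/M_{s\cdot\la}$. Let $U_f$ be the ring of fractions. Then $U_f\tp_UM_{s\cdot\la}\simeq U_f\tp_UM_\la$. On $U_f\tp_U\Bc$ the operator $\mathsf L$ is invertible, and $\mathsf L^{-1}\mathsf R$ is locally finite with non-zero eigenvalues. Hence $\mathsf R$ is invertible, and $U_f\tp_U\Bc$ is a right $U_f$-module. It follows that $U_f\tp_U\iota$ is an isomorphism. So $f$ is locally nilpotent on $\ker\iota$. But $f$ is injective on $\Vc_{s\cdot\la}$ by (A2).
\end{proof}

An element of $U^0$ that vanishes at $s\cdot\la$ whenever $N$ is a sufficiently large integer is zero. The same is then true for elements of any free $U^0$-module. We refer to this as density.

\begin{propn}\label{T}
For each $z\in Z(\Bc)[\nu]$ there is a unique $T_\al z\in Z(\Bc)[s\nu]$ such that
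\begin{equation}\label{defT}
f^{N+\nu_\al}z(\la)=\iota\bigl((T_\al z)(s\cdot\la)\bigr)
\end{equation}
whenever $N=(\la+\rho)_\al$ is a sufficiently large integer. The operator $T_\al$ commutes with homomorphisms of admissible bimodules and satisfies $T_\al(zh)=T_\al(z)s(h)$ for $h\in U^0$. If $\Bc$ is an algebra containing $U$, then $T_\al$ is an algebra homomorphism.
\end{propn}
\begin{proof}
Lift $z$ to $b\in\Bc$ of weight $\nu$. By Lemma \ref{ore}, for large $r$ there are $b_j\in\Bc$ of weight $s\nu-r\al$ and $h_j\in U^0$, all independent of $\la$, such that
$$
f^{N+\nu_\al+r}b=\sum_jh_j(s\cdot\la)\,b_jf^N.
$$
Let $v\in\Vc$ be the class of $\sum_jb_jh_j$, and put $y=f^{N+\nu_\al}z(\la)$. Then $f^ry=\iota(v(s\cdot\la))$. By (\ref{ef}), the vector $y$ is singular and
$$
e^rf^ry=\prod_{j=1}^r[j]_\al[-N-\nu_\al-j]_\al\;y\sim y.
$$
Hence $y=\iota(y')$ for some $y'$. By Lemma \ref{inj}, $y'$ is singular and $v(s\cdot\la)=f^ry'$.

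The module $\Vc/f^r\Vc$ is free over $U^0$ by (A2). By density, $v=f^rz'$ with $z'\in\Vc[s\nu]$. Since $f$ is injective, $z'(s\cdot\la)=y'$. By density again, $z'\in Z(\Bc)$. So $T_\al z=z'$ satisfies (\ref{defT}).

Uniqueness follows from Lemma \ref{inj} and density. It implies functoriality and semi-linearity. If $\Bc$ is an algebra, right multiplication by $z$ is a $\Bc$-linear map $\Vc_{\la+\nu}\to\Vc_\la$. Equation (\ref{defT}) says that $\iota$ intertwines it with right multiplication by $T_\al z$. This property is preserved under composition, so $T_\al$ is multiplicative. Clearly $T_\al1=1$.
\end{proof}

\subsection{Reduction to rank one}

Let $X$ be finite dimensional. Decompose it into irreducible modules over the algebra generated by $e,f,U^0$, which we call strings. In each string take the basis obtained from the lowest vector by powers of $e$. For a basis vector $x$ of weight $\nu$, let $m=m(x)$ and $n=n(x)$ be its distances from the top and from the bottom of the string, so that $n-m=\nu_\al$. Let $x'$ be the basis vector of weight $s\nu$ in the same string.

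\begin{lemma}\label{rank1}
There are non-zero scalars $c_x,\bar c_x$ with the following property. For each $z\in Z(X\tp U)[\nu]$ there exist $h_x,g_x\in U^0$ such that
\begin{align}
\ell(z)&=\sum_xx\,h_x\prod_{j=1}^m\xi_{\al,j},&
\ell(T_\al z)&=\sum_xc_x\,x'\,s(h_x)\prod_{j=1}^n\xi_{\al,j},\label{r1}\\
\bar z&=\sum_xx\,g_x\prod_{j=1}^m\xi_{\al,-\nu_\al-j},&
\overline{T_\al z}&=\sum_x\bar c_x\,x'\,s(g_x)\prod_{j=1}^n\xi_{\al,\nu_\al-j},\label{r2}
\end{align}
where $x$ runs over the basis of $X[\nu]$. Moreover, $c_xc_{x'}=1$, and $c_x=1$ if $x=x'$.
\end{lemma}
\begin{proof}
Put $M^\al=\C[f]U^0\subset M$. An element of weight $\nu$ in the tensor product of the string of $x$ with $M^\al$ can be written in two ways:
$$
u=\sum_{j=0}^me^jx\tp f^jb_j=\sum_{j=0}^mf^j(e^jx\tp1)a_j,\qquad a_j,b_j\in U^0,\quad a_m\sim b_m.
$$
By (\ref{ef}), the equation $eu=0$ is equivalent to either of the recursions
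$$
[j]_\al\,\xi_{\al,j}\,b_j=-q_\al^{2-2j}q^{h_\al}b_{j-1},\qquad
[j]_\al\,\xi_{\al,-\nu_\al-j}\,a_j=-q^{h_\al}a_{j-1},\qquad1\leqslant j\leqslant m.
$$
The first recursion also shows that a string with no vector of weight $\nu$ gives no non-zero solutions. Let $u_x$ be the solution with $b_m=q^{mh_\al}$. The elements $u_x$ form a $U^0$-basis of $\ker e$ in $(X\tp M^\al)[\nu]$, and
\begin{equation}\label{ux}
\ell(u_x)\sim x\prod_{j=1}^m\xi_{\al,j},\qquad\bar u_x\sim x\prod_{j=1}^m\xi_{\al,-\nu_\al-j}.
\end{equation}

Let $I\subset U^-$ be the ideal generated by the $f_\bt$ with $\bt\ne\al$. The subspace $X\tp M^\al$ has two complements in $X\tp M$, namely $X\tp IM$ and $I(X\tp M)$. Both are stable under $e,f,U^0$, and both decompositions are respected by $\iota$ after specialization. The projection onto $X\tp M^\al$ along the first complement preserves $\ell(z)$. The projection along the second preserves $\bar z$.

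Apply either projection to $z$ and $T_\al z$, and write the results as $\sum u_xp_x$ and $\sum u_{x'}p'_x$. They are still related by (\ref{defT}). Comparing the coefficients of $e^mx\tp f^{n+N}$, we find
$$
q_\al^{-(N+n-m)(m+n)}\,q_\al^{m(N-1)}\,p_x(\la)=q_\al^{-n(N+1)}\,p'_x(s\cdot\la).
$$
Thus $p'_x=q_\al^{(m-n)(m+n-1)}s(p_x)$. The exponent is antisymmetric in $m,n$, so all assertions follow from (\ref{ux}).
\end{proof}

\begin{thm}\label{weyl}
For every admissible $\Bc$, the operators $T_\al$ define an action $w\mapsto T_w$ of $W$ on $Z(\Bc)$. For an admissible algebra it is an action by algebra automorphisms.
\end{thm}
\begin{proof}
By (\ref{r1}) and Lemma \ref{shap}, $T_\al^2=1$ on $Z(X\tp U)$. By Lemma \ref{proj}, the map $Z(\Bc^\fin\tp U)\to Z(\Bc)$ is onto over $\K$. As $Z(\Bc)$ has no torsion, $T_\al^2=1$ on $Z(\Bc)$.

Let $w=s_{\al_1}\cdots s_{\al_l}$ be a reduced expression, and let $\la\in\La$ be far inside the dominant chamber. Iteration of (\ref{defT}) gives
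$$
f_w(\la+\nu)z(\la)=\iota_w\bigl((T_{\al_1}\cdots T_{\al_l}z)(w\cdot\la)\bigr).
$$
Here $f_w(\la)=f_{\al_1}^{N_1}\cdots f_{\al_l}^{N_l}$ with $N_i=(s_{\al_{i+1}}\cdots s_{\al_l}(\la+\rho))_{\al_i}$, and $\iota_w$ is the injection induced by $1\mapsto f_w(\la)$. By the Verma identities \cite[\S39.3]{L}, $f_w(\la)$ does not depend on the reduced expression. The points $w\cdot\la$ are Zariski dense, so $T_{\al_1}\cdots T_{\al_l}z$ does not depend on it either.
\end{proof}

\subsection{Extremal columns of the Shapovalov matrix}

For $\nu\in\La$ put
$$
d_\nu=\prod_{\bt\in\Rm^+}\prod_{k=1}^{-\nu_\bt}\xi_{\bt,k},\qquad
\tilde d_\nu=\prod_{\bt\in\Rm^+}\prod_{k=1}^{-\nu_\bt}\xi_{\bt,k-1},\qquad
u_\nu=\Sc(x_\nu\tp1)\,d_\nu.
$$
Only the roots with $\nu_\bt<0$ contribute to the products.

\begin{propn}\label{column}
The element $u_\nu$ lies in $V_\nu\tp M$ and freely generates $Z(V_\nu\tp U)[\nu]$ over $U^0$. Furthermore, $\bar u_\nu\sim x_\nu\tilde d_\nu$, and $T_wu_\nu\sim u_{w\nu}$ for all $w\in W$.
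\end{propn}
\begin{proof}
If $\nu$ is dominant, then $u_\nu=x_\nu\tp1$ spans $(V_\nu\tp M)[\nu]$ over $U^0$, and $\bar u_\nu=x_\nu$. Suppose that the assertions on $u_\nu$ and $\bar u_\nu$ hold for some $\nu$, and let $n=\nu_\al\geqslant0$. Then $T_\al u_\nu$ freely generates $Z(V_\nu\tp U)[s\nu]$. Since $s$ permutes $\Rm^+\setminus\{\al\}$,
$$
d_{s\nu}=\xi_{\al,1}\cdots\xi_{\al,n}\,s(d_\nu),\qquad\tilde d_{s\nu}=\xi_{\al,0}\cdots\xi_{\al,n-1}\,s(\tilde d_\nu).
$$
Lemma \ref{rank1} with $m=0$ gives $\ell(T_\al u_\nu)\sim x_{s\nu}d_{s\nu}$ and $\overline{T_\al u_\nu}\sim x_{s\nu}\tilde d_{s\nu}$. Hence $T_\al u_\nu\sim u_{s\nu}$. Every weight is reached from a dominant one by such steps, and $T_\al^2=1$. This completes the proof.
\end{proof}

In particular, no proper divisor of $d_\nu$ clears the poles of $\Sc(x_\nu\tp1)$.

\section{Quantum Lax operators and zero weight}\label{SecLax}

An element $b$ of a bimodule is called central if $ab=ba$ for all $a\in U$. It defines a bimodule map $U\to\Bc$, so its class in $\Vc$ is a $W$-invariant element of $Z(\Bc)[0]$. In this section $X$ is finite dimensional and $Z_0=Z(X\tp U)[0]$. By Lemma \ref{shap}, $Z_0$ is a finitely generated $U^0$-module. Our goal is to show that central elements generate it.

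Suppose first that $q\ne1$. The elements $t^\mu=q^{2h_\mu+2(\mu,\rho)}$, $\mu\in\frac12\La$, form a basis of $U^0$, and
$$
wt^\mu=t^{w\mu},\qquad\xi_{\bt,k}\sim t^{\bt/2}(1-q_\bt^{2k}t^{-\bt}).
$$
Let $U^0_\ev$ be the span of the $t^\mu$ with $\mu\in\La$, and put $E=Z_0\cap(X\tp U^-U^0_\ev)$. The operators $u\mapsto(e_\al u)q^{-h_\al}$ preserve $X\tp U^-U^0_\ev$. Therefore $Z_0=E\tp_{U^0_\ev}U^0$. Since $\ell$ is injective, $z\in Z_0$ lies in $E$ if and only if $\ell(z)\in X\tp U^0_\ev$. In the notation of (\ref{r1}) this means that $h_x\in t^{m\al/2}U^0_\ev$ for all $x$. In zero weight $T_\al$ simply replaces $h_x$ with $s(h_x)$. Hence $E$ is $W$-stable.

\begin{lemma}\label{descent}
The invariants $E^W$ generate $E$ over $U^0_\ev$.
\end{lemma}
\begin{proof}
Let $z\in E$. Each $s(h_x)-h_x$ is divisible by $1-t^{-\al}$, and so is $\ell(T_\al z-z)$. By Lemma \ref{shap}, the denominator of $(T_\al z-z)(1-t^{-\al})^{-1}$ divides a product of $\xi_{\bt,k}$ with $k\geqslant1$. It also divides $1-t^{-\al}$, which is coprime to them. Hence $T_\al z-z\in E(1-t^{-\al})$. By conjugation, $T_{s_\bt}z-z\in E(1-t^{-\bt})$ for every root $\bt$.

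A maximal ideal $\m\subset U^0_\ev$ is a point of the maximal torus of the simply connected group. By a theorem of Steinberg \cite{St}, its stabilizer $W_\m$ is generated by the reflections $s_\bt$ with $1-t^{-\bt}\in\m$. Thus $W_\m$ acts trivially on $E/E\m$. Take $p\in U^0_\ev$ equal to $1$ at $\m$ and to $0$ at the other points of its orbit. The invariant $|W_\m|^{-1}\sum_wT_w(zp)$ is congruent to $z$ modulo $E\m$. As $E$ is finitely generated, the Nakayama lemma completes the proof.
\end{proof}

\begin{lemma}\label{trace}
Every element of $E^W$ is the class of a central element of $X\tp U$.
\end{lemma}
\begin{proof}
Let $0\ne z\in E^W$ and $\ell(z)=\sum_{\mu\in\La}v_\mu t^\mu$. Choose a maximal $\mu$ with $v_\mu\ne0$. Fix $\al\in\Pi$, and let $x$ be a string basis vector occurring in $v_\mu$. By (\ref{r1}), $\mu-m\al/2$ is the highest exponent of $h_x$ in the $s$-stable set $\mu-m\al/2+\Z\al$. Since $s(h_x)=h_x$, we get $\mu_\al\geqslant m$. Therefore $\mu$ is dominant, and
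$$
e_\al^{\mu_\al+1}v_\mu=f_\al^{\mu_\al+1}v_\mu=0,\qquad\al\in\Pi.
$$

Let $\sum_iy_i\tp y^i\in V_\mu\tp V_{-\mu}$ be the invariant tensor, where $\{y_i\}$ is a basis of weights $\mu_i$ and $\mu_1=\mu$. By (\ref{pres}) there is a homomorphism $\chi\colon V_\mu\tp V_{-\mu}\to X$ with $\chi(y_1\tp y^1)=v_\mu$. Let $Q\in\End(V_{-\mu})\tp U$ be the Lax operator obtained from $\Ru^{-1}\Ru_{21}^{-1}$. It commutes with $\Delta(U)$, so
$$
b=(\chi\tp\mathrm{id})\sum_iy_i\tp Q(y^i\tp1)
$$
is central in $X\tp U$. The non-constant terms of $\check\Ru_{21}^{-1}$ vanish in $M$, and those of $\check\Ru^{-1}$ are killed by $\ell$. Only the Cartan factors remain, and they give
$$
\ell(b)=\sum_i\chi(y_i\tp y^i)\,q^{2h_{\mu_i}}.
$$
Thus the class of $b$ lies in $E^W$. Subtracting a multiple of it from $z$ removes the exponent $\mu$ and creates only smaller ones. The dominant weights that do not exceed some exponent of $\ell(z)$ form a finite set, which is non-empty for $z\ne0$. This set shrinks at each step, so the process terminates.
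\end{proof}

Now we allow $q=1$ again.

\begin{propn}\label{zero}
The classes of central elements generate $Z(X\tp U)[0]$ over $U^0$.
\end{propn}
\begin{proof}
For $q\ne1$ combine the two lemmas. Let $q=1$. The submodule generated by these classes is $W$-stable. It is therefore enough to show that it maps onto the fiber of $Z_0$ at each negative $\la$. By Lemma \ref{shap}, this fiber is $\Hom_U(M_\la,X\tp M_\la)\simeq X[0]$.

By the theorems of Kostant and Duflo \cite[Chapter 8]{Dix}, an irreducible finite dimensional module $Y$ occurs in $U/\mathrm{Ann}\,M_\la$ with multiplicity $\dim Y[0]$. So the invariants of $X\tp(U/\mathrm{Ann}\,M_\la)$ have dimension $\dim X[0]$. They embed in $\Hom_U(M_\la,X\tp M_\la)$ and hence exhaust it. They lift to central elements of $X\tp U$ by complete reducibility.
\end{proof}

\begin{corollary}\label{interp}
Let $V,X$ be finite dimensional and $\la$ negative. For every weight preserving linear map $\phi\colon V\to X$ there is $\psi\in\Hom_U(V,X\tp U)$ such that $\ell(\psi(v\tp1))(\la)=\phi(v)$ for all $v\in V$.
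\end{corollary}
\begin{proof}
Let $V'$ be the dual module with an invariant pairing $V\tp V'\to\C$. Regard $\phi$ as an element of $(V'\tp X)[0]$. By Proposition \ref{zero} and Lemma \ref{shap}, $\phi=\ell(b)(\la)$ for a central $b\in V'\tp X\tp U$. Let $\psi(v)$ be the contraction of $v\tp b$ in the first two factors.
\end{proof}

\section{A construction of $Z(\Ac,\g)$}\label{SecMain}

\subsection{Generators}

Let $\Bc$ be admissible, $\nu\in\La$, and $\psi\in\Hom_U(V_\nu,\Bc)$. Write $\Sc(x_\nu\tp1)=\sum_kx_k\tp S_{k\nu}$ in a weight basis of $V_\nu$. By Proposition \ref{column}, the element
\begin{equation}\label{z}
z_\nu(\psi)=\psi(u_\nu)=\sum_k\psi(x_k)S_{k\nu}\,d_\nu\ \sim\ \wp\,\psi(x_\nu)\,\tilde d_\nu
\end{equation}
of $\Vc$ is well defined and belongs to $Z(\Bc)[\nu]$. Moreover, $T_wz_\nu(\psi)\sim z_{w\nu}(\psi)$.

\begin{thm}\label{main}
Suppose that $q=1$ or $q$ is not a root of unity, and let $\Ac\supset U$ be an admissible algebra. Then $Z(\Ac,\g)=\bigoplus_{\nu\in\La}Z(\Ac,\g)[\nu]$, and
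$$
Z(\Ac,\g)[\nu]=\sum_{\psi\in\Hom_U(V_\nu,\Ac)}z_\nu(\psi)\,U^0.
$$
The same is true for every admissible bimodule.
\end{thm}
\begin{proof}
For an admissible $\Bc$, let $C_\nu$ be the quotient of $Z(\Bc)[\nu]$ by the span of all $z_\nu(\psi)$. We must show that $C_\nu$ vanishes after localization at each $\la$. The operator $T_w$ identifies that localization with the localization of $C_{w\nu}$ at $w\cdot\la$. So we may replace the pair $(\nu,\la)$ with any pair in its $W$-orbit.

First let $\Bc=X\tp U$ with $\dim X<\infty$. Move the pair so that $\kappa(\la+\rho)-\varepsilon\nu$ is antidominant for all small $\varepsilon>0$. Then $\la$ is negative, and $\kappa(\la+\rho)_\bt<0$ for every $\bt\in\Rm^+$ with $\nu_\bt<0$. By (\ref{kappa}), $\tilde d_\nu(\la)\ne0$. By Proposition \ref{column},
$$
u_\nu\sim(x_\nu\tp1)\tilde d_\nu+\sum_ia_i(v_i\tp1)h_i,
$$
where $a_i\in U^-$, $h_i\in U^0$, and the vectors $v_i\in V_\nu$ have weights greater than $\nu$.

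Take any $x\in X[\nu]$. Let $\phi\colon V_\nu\to X$ send $x_\nu$ to $x$ and kill the other weight spaces, and choose $\psi$ by Corollary \ref{interp}. Using (\ref{ell}) we obtain
$$
\ell\bigl(z_\nu(\psi)\bigr)(\la)\sim\phi(x_\nu)\,\tilde d_\nu(\la)+\sum_ia_i\phi(v_i)\,h_i(\la)=x\,\tilde d_\nu(\la).
$$
By Lemma \ref{shap}, the elements $z_\nu(\psi)$ span the fiber of $Z(\Bc)[\nu]$ at $\la$. The Nakayama lemma shows that $C_\nu$ vanishes at $\la$. This proves the theorem for $X\tp U$, and by direct sums for all locally finite $X$.

Now let $\Bc$ be arbitrary. This time move the pair so that $\la+\nu$ is positive. The surjection $\Bc^\fin\tp U\to\Bc$ induces a surjection of the modules $\overline\Vc[\nu]$. By Lemma \ref{proj}, the map $Z(\Bc^\fin\tp U)[\nu]\to Z(\Bc)[\nu]$ is onto after localization at $\la$. It takes elements of the form (\ref{z}) to elements of the same form. Hence $C_\nu$ vanishes at $\la$.
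\end{proof}

Let $\Ac^+\subset\Ac^\fin$ be the subalgebra of elements commuting with all $e_\al$. Its weights are dominant, and an element $a\in\Ac^+[\nu]$ equals $\psi_a(x_\nu)$ for a unique $\psi_a\in\Hom_U(V_\nu,\Ac)$.

\begin{corollary}
For dominant $\nu$, the space $Z(\Ac,\g)[\nu]$ is the image of $\Ac^+[\nu]U^0$. If elements $a_i$ of weights $\nu_i$ generate the algebra $\Ac^+$, then $U^0$ and the elements $z_{w\nu_i}(\psi_{a_i})$, $w\in W$, generate the algebra $Z(\Ac,\g)$.
\end{corollary}
\begin{proof}
For dominant $\nu$ the element $z_\nu(\psi_a)$ is the class of $a$. Thus $U^0$ and the $a_i$ generate the sum of all dominant weight spaces. It remains to apply the automorphisms $T_w$.
\end{proof}

\begin{example}
Both conditions of admissibility are needed. Let $U=U(\mathfrak{sl}_2)$.

The algebra $\Ac=U\oplus(U/\mathrm{Ann}\,M_0)$ with the diagonal embedding of $U$ satisfies (A1). Here $\Vc=M\oplus M_0\oplus M_{-\al}$, and the singular vector $f\in M_0$ is a non-zero element of $Z(\Ac)[-\al]$. But every $\psi$ lifts to $U\oplus U$, and $Z(U)=U^0$. So all $z_{-\al}(\psi)$ vanish.

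The smash product $\Ac=\mathrm T(M_{-\al})\rtimes U$ with the tensor algebra satisfies (A2), and the highest vector of $M_{-\al}$ lies in $Z(\Ac)[-\al]$. Since $\Ac^\fin=U$, all $z_{-\al}(\psi)$ vanish again.
\end{example}

\begin{example}
The algebra $\Ac=U\tp U\supset\Delta(U)$ considered in \cite{MS2} violates (A1) if $q\ne1$. Still, it has the same Mickelsson algebra as its split subalgebra $(U^\fin\tp1)\Delta(U)$, so Theorem \ref{main} describes it.

Indeed, $\Vc=U\tp M$ with the adjoint action on the first factor. The left tensor legs of a weight element of $Z(\Ac)$ span a finite dimensional graded subspace, which is stable under all $\ad(e_\al)$. Let $y$ be a vector of weight $\mu$ in this subspace, with $\ad(e_\al)^ny=0$. Then $\ad(f_\al)^{n+|\mu_\al|}y$ acts by zero in all finite dimensional representations, and hence is zero \cite[5.11]{Jan}. By (\ref{pres}), $y\in U^\fin$.
\end{example}

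\subsection{Freeness over the Cartan subalgebra}

\begin{thm}\label{free}
Let $\Bc$ be admissible.
\begin{enumerate}
\item An element $z\in Z(\Bc)\tp_{U^0}\K$ lies in $Z(\Bc)$ if and only if $\overline{T_wz}\in\overline\Vc$ for all $w\in W$.
\item If $\Bc$ has countable dimension or is a split algebra, then each $Z(\Bc)[\nu]$ is a free $U^0$-module.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the map
$$
Z(\Bc)[\nu]\to\bigoplus_{w\in W}\overline\Vc[w\nu],\qquad z\mapsto\bigl(\overline{T_wz}\bigr)_{w}.
$$
It is $U^0$-linear if the action on each summand is twisted by $w$, and its target is free by (A2). Given $\la$, choose $w$ such that $w\cdot(\la+\nu)$ is positive. By Lemma \ref{proj}, the corresponding component is an isomorphism after localization at $\la$. This proves the first assertion, since a torsion free module is the intersection of its localizations.

It also shows that the map is locally split, so $Z(\Bc)[\nu]$ is a pure submodule of a free module. Such a submodule is flat and Mittag-Leffler, and hence projective when it is countably generated \cite{RG}. Projective modules over a polynomial or Laurent polynomial ring over $\C$ are free. This is the Quillen--Suslin--Swan theorem \cite{Sw} for finitely generated modules, and a theorem of Bass \cite{Bass} for the others. Finally, a split algebra is a direct sum of bimodules $X\tp U$ of countable dimension.
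\end{proof}

\begin{propn}\label{index}
Let $X$ be finite dimensional. A family of $\dim X[\nu]$ elements of $Z(X\tp U)[\nu]$ is a $U^0$-basis if and only if the determinant of their leading terms equals, up to a unit,
$$
P_\nu=\prod_{\bt\in\Rm^+}\prod_{k\geqslant1}\xi_{\bt,k}^{\,\min(\dim X[\nu],\,\dim X[\nu+k\bt])}.
$$
\end{propn}
\begin{proof}
Let $P'_\nu$ be this determinant for a basis. We must show that $P'_\nu/P_\nu$ is a unit. For $\al\in\Pi$, the exponent of $\xi_{\al,k}$ in $P_\nu$ is the number of basis vectors $x\in X[\nu]$ with $m(x)\geqslant k$. So (\ref{r1}) gives $P'_{s\nu}/P_{s\nu}=s(P'_\nu/P_\nu)$ up to a unit. By Lemma \ref{shap}, all these ratios are invertible at negative points. Hence they are invertible everywhere.
\end{proof}

\begin{example}\label{ex-sl3}
Let $q=1$, $X=\g=\mathfrak{sl}_3$, and $\nu=0$. Then $P_0=\prod_{\bt\in\Rm^+}\xi_{\bt,1}$ has degree $3$. The leading term of the canonical central element of $\g\tp U$ is $\la\in\h^*\simeq X[0]$. So at a generic point $\la$ of each of the three lines $\xi_{\bt,1}=0$, all leading terms are proportional to $\la$. A constant vector $x\ne0$ has this property on at most one line. Therefore the denominator of $\Sc(x\tp1)$ has degree at least $2$. Two columns with cleared denominators have a determinant of degree at least $4$, so they never generate $Z(X\tp U)[0]$, whatever basis of $X[0]$ is used.
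\end{example}

\section{Finiteness properties}\label{SecFin}

\begin{thm}\label{noeth}
If an admissible algebra $\Ac$ is left Noetherian, then so is $Z(\Ac,\g)$. If $\Ac$ is split and right Noetherian, then $Z(\Ac,\g)$ is right Noetherian.
\end{thm}
\begin{proof}
A ring graded by a lattice is left Noetherian if its graded left ideals satisfy the ascending chain condition \cite{CQ}. To a graded left ideal $I\subset Z(\Ac)$ assign the finite family of submodules $\Vc T_w(I)$, $w\in W$, of the Noetherian $\Ac$-module $\Vc$. It suffices to prove that two such ideals $I\subset I'$ with the same family coincide.

We check that the $U^0$-module $I'[\nu]/I[\nu]$ vanishes at each $\la$. After applying some $T_w$ we may assume that $\la+\nu$ is positive. Write $z\in I'[\nu]$ as $\sum_iv_iz_i$ with $v_i\in\Vc$ and $z_i\in I$. There is a product $p$ of elements $\xi_{\bt,-k}$, $k\geqslant1$, such that $p\wp v_i\in Z(\Ac)$ for all $i$. Then
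$$
z\,\tau_\nu(p)=p\wp z=\sum_i(p\wp v_i)z_i\in I,
$$
while $p(\la+\nu)\ne0$. This proves the first assertion.

Now let $\Ac=\Zc U$ be split. Embed $U$ in $\Ac^{\mathrm{op}}$ by the anti-automorphism $\sigma$ that fixes $e_\al,f_\al$ and changes the sign of $h_\mu$. It satisfies $\Delta\sigma=(\sigma\tp\sigma)\tilde\Delta$. Let $\Zc'$ be the space $\Zc$ with the action $\ad\circ\gm^{-1}\sigma$. The identity $xa=a^{(2)}\ad(\gm^{-1}a^{(1)})(x)$ shows that the bimodule $\Ac^{\mathrm{op}}$ is $\Zc'\tp U$ with the left action through $\tilde\Delta$. Multiplication by $\check\Ru^{-1}$ converts it to the action through $\Delta$. So $\Ac^{\mathrm{op}}$ is split. By the first part, the endomorphism algebra of the right $\Ac$-module $\Vc'=\Ac/\sum_\al e_\al\Ac$ is right Noetherian.

It remains to identify this algebra with $Z(\Ac)$. The algebra $U^+$ is a graded iterated Ore extension of $\C$ \cite{DCP}, hence it is Artin--Schelter regular \cite{AScT}. Thus its trivial left module has a finite resolution by finitely generated free modules, whose dual resolves the trivial right module. Since $\Ac$ is free over $U^+$ on both sides, induction gives mutually dual finite free resolutions of $\Vc$ and $\Vc'$. Dualization of chain maps yields $\End_\Ac(\Vc)^{\mathrm{op}}\simeq\End_\Ac(\Vc')$.
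\end{proof}

We apply this to two families of algebras. In the first, $\Ac=U(\ag)$ for a finite dimensional Lie algebra $\ag\supset\g$. Write $\ag=\g\oplus\pg$ as a $\g$-module. By the PBW theorem, $\Ac$ is split with $\Zc=\bigoplus_n\Zc_n$, where $\Zc_n$ is the symmetrized $n$-th power of $\pg$.

In the second, $\Ac=U_q(\ag)$, where $\ag$ is semi-simple and $\g$ is the derived algebra of a standard Levi subalgebra. We base the Cartan part of $\Ac$ on the lattice $\La\oplus\La'$, where $\La'$ is the projection of the root lattice of $\ag$ to the orthogonal complement of $\h^*$. Assign degree $1$ to the generators $e_\al,f_\al$ with $\al\notin\Pi$, and degree $0$ to all other generators. Multiplication gives an isomorphism
$$
\Nc^-\tp\Nc^+\tp\C[\La']\tp U\simeq U_q(\ag),
$$
where $\Nc^\pm$ are the quantized nilradicals of the two parabolic subalgebras. They are graded $\ad(U)$-modules with finite dimensional components \cite{Ke}. So $\Ac$ is split, with $\Zc=\Nc^-\Nc^+\C[\La']=\bigoplus_n\Zc_n$ graded by total degree.

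\begin{thm}\label{pairs}
For both families, and for every $q$ that is not a root of unity in the second, $Z(\Ac,\g)$ is a finitely generated $\C$-algebra. It is left and right Noetherian and free over $U^0$. It is generated by $U^0$ and finitely many elements {\rm(\ref{z})}.
\end{thm}
\begin{proof}
The sub-bimodules $\sum_{k\leqslant n}\Zc_kU$ form an algebra filtration of $\Ac$. In the first case $\gr\Ac$ is the enveloping algebra of $\g\ltimes\pg$ with abelian $\pg$, so it is Noetherian. In the second case, filter $\gr\Ac$ further by the degree in all generators $e_\al,f_\al$. The resulting graded algebra is a quotient of a skew Laurent extension of $U_q(\ag_-)\tp U_q(\ag_+)$, which is an iterated Ore extension of $\C$. So $\gr\Ac$ is again Noetherian. In both cases $\Ac$ is Noetherian, and Theorems \ref{free} and \ref{noeth} apply to it.

The algebra $\gr\Ac$ is split and isomorphic to $\Ac$ as a bimodule. Hence $\gr Z(\Ac)=Z(\gr\Ac)$, and this algebra is left Noetherian by Theorem \ref{noeth}. Its part of positive degree is therefore generated as a left ideal by finitely many homogeneous elements. By induction on the degree, they generate the algebra together with its part of degree zero. That part is $U^0$ or $\C[\La']\tp U^0$, which is finitely generated. So $\gr Z(\Ac)$ is finitely generated, and hence so is $Z(\Ac)$. By Theorem \ref{main}, each generator is a finite $U^0$-combination of elements (\ref{z}).
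\end{proof}

In \cite{MS2} the Cartan part of $U_q(\ag)$ is based on the root lattice of $\ag$, which has finite index in $\La\oplus\La'$. Our algebra $\Ac$ and its Mickelsson algebra are graded by the finite quotient group, and those of \cite{MS2} are the components of degree zero. So the smaller Mickelsson algebra consists of the degree zero components of the elements listed in Theorem \ref{main}. It is the algebra of invariants of a finite group in $Z(\Ac,\g)$, hence it is Noetherian and finitely generated \cite{MoS}. Being a direct summand, it is also projective, and therefore free, over the subalgebra generated by $q^{\pm h_\al}$, $\al\in\Pi$.

\end{document}
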